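# Global analysis of a normal form for excitable media: Can the alternans instability on a ring saturate?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The delay-differential normal form of Gottwald and Kramer describes pulses circulating on a ring of excitable medium. Its Hopf bifurcation is known to be subcritical, but this local result leaves room for stable oscillations of large amplitude. We prove that none exist at or beyond the first instability of the steady pulse train, for any number of pulses and all values of the other parameters. In this regime almost every solution collapses in finite time, and we obtain an explicit escape rate which is asymptotically sharp at onset. For a single pulse we show that the entire Hopf branch stays on the side of the bifurcation where the pulse is stable. For an even number of pulses we determine the fate of almost every solution on both sides of onset. The proofs rest on the logarithmic convexity of a determinant of the linearized flow.

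MSC: 34K13, 34K18, 34K20, 37N25

**A pulse travelling around a ring of cardiac tissue can start to oscillate when the ring is short. These oscillations, called alternans, may either persist or extinguish the pulse. A subcritical bifurcation suggests extinction but does not imply it, because a growing oscillation can settle at a finite amplitude. We decide between these alternatives for a normal form of excitable media. Once steady propagation has lost stability, the dynamics expands areas (or lengths) in phase space along every bounded solution. The initial states which avoid propagation failure therefore form a set of measure zero.**

## 1 Introduction

A pulse on a ring is the simplest model of reentry around an obstacle in the heart. On a short ring the pulse meets its own refractory tail, and steady circulation gives way to oscillations [1, 2]. In experiments such oscillations can end in conduction block [3]. It is therefore important to know whether the instability saturates.

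Gottwald and Kramer [4] proposed a delay-differential normal form for this situation. Gottwald [5] showed that its Hopf bifurcation is subcritical, by a center manifold reduction for a single pulse and by a multiple scale expansion for wave trains. He pointed out two possibilities which a local analysis cannot exclude. The unstable branch might turn around and become stable, or a stable oscillation might exist far from the steady state.

To our knowledge neither possibility has since been excluded. Bogdanov–Takens theory for delay equations [6] applies only near the codimension-two point. The Poincaré–Bendixson theorem of Mallet-Paret and Sell [7] restricts the limit sets of monotone feedback systems, but does not say whether stable cycles occur. For Wright's equation the analogous global questions were settled with computer assistance [8, 9].

Our main result is that the instability never saturates. At and beyond onset every periodic solution is unstable and almost every solution collapses (Theorem 1). For a single pulse the Hopf branch can never return to the Hopf value of the parameter (Theorem 2). Before onset we bound the amplitude of sustained oscillations, and exclude them when the number of pulses is even (Theorem 3). We do not decide whether, for an odd number of pulses, a stable oscillation can coexist with a *stable* steady train.

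The method combines three known ideas.

- Exterior powers of delay equations with signed feedback are positive. This is due to Mallet-Paret and Nussbaum [10].
- Growth rates of positive systems are convex in the diagonal coefficients. This goes back to Kingman [11]. Clairambault, Gaubert and Perthame [12] proved the related comparison between periodic positive systems and their averages.
- The evolution of areas constrains the long-time dynamics, as in generalized Bendixson criteria [13, 14]. Those criteria use contraction, whereas we use expansion.

The new step is to apply the convexity to the exterior power and to combine it with an exact balance law of the normal form. This gives an inequality which holds at all amplitudes and changes character exactly at onset.

In Section 2 we recall the normal form. In Section 3 we derive the inequality and treat the dynamics beyond onset. Section 4 concerns the dynamics before onset, and Section 5 discusses the scope of the results.

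## 2 The normal form

For $N$ pulses on a ring the normal form reads [4, Eq. (10)]

$$
\partial_tX_j=-\mu-gX_j^2-\beta\big(\gamma+X_{j-1}(t-\tau)+\gamma_1X_j\big),\qquad j\in\mathbb Z/N\mathbb Z, \tag{1}
$$

with $g,\beta,\tau>0$. Here $X_j$ measures the amplitude of the $j$th pulse. The cases $N=1$ and $N=2$ are the single pulse and the wave train of [5]. The uniform states merge in a saddle-node at $\mu_{SN}=\beta^2(1+\gamma_1)^2/(4g)-\beta\gamma$.

Setting $x_j(t)=g\tau X_j(\tau t)+\beta\tau\gamma_1/2$ we obtain

$$
\dot x_j=c-x_j^2-b\,x_{j-1}(t-1),\qquad b=\beta\tau,\quad c=g\tau^2(\mu_{SN}-\mu)-\frac{b^2}{4}. \tag{2}
$$

Note that $c$ decreases as $\mu$ increases. The steady pulse train is the upper uniform state $x_+=-b/2+\sqrt{c+b^2/4}$.

We write $x^t(\theta)=x(t+\theta)$ for the history, an element of $C([-1,0];\mathbb R^N)$ with the supremum norm. We write $\langle y\rangle=N^{-1}\sum_jy_j$ for the average over the pulses. Standard facts on existence, smooth dependence and Floquet multipliers are taken from [15].

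### 2.1 Properties of the normal form

#### 2.1.1 Onset of instability

We will work throughout with the linear equation

$$
\dot v_j=-a_j(t)v_j-b\,v_{j-1}(t-1), \tag{3}
$$

where $a$ is continuous. Its solution operator is $U_a(t):v^0\mapsto v^t$. The linearization of (2) about a solution $x$ is (3) with $a=2x$. The difference of two solutions $x$ and $x'$ solves (3) exactly, with $a=x+x'$.

If $N=1$ we assume $b>1$; the remaining case is dealt with in Section 2.1.3. Define

$$
(k,q)=(1,0)\ \text{ for even }N,\qquad (k,q)=(2,\pi/N)\ \text{ for odd }N .
$$

Let $\delta$ be the smallest nonnegative solution of $\delta+b\sin\delta=q$, and put

$$
\omega=q-\delta=b\sin\delta,\qquad a_*=b\cos\delta,\qquad \nu=\frac1{1+be^{i\delta}} . \tag{4}
$$

For even $N$ we have $\delta=\omega=0$. For odd $N$ both $\delta$ and $\omega$ lie in $(0,q)$. In all cases $\operatorname{Re}\nu>0$. This is clear for $N\ge2$, and for $N=1$ it follows from $1+b\cos\delta=1-\omega\cot\omega>0$.

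For a constant coefficient $a_j\equiv a$ the characteristic equations of (3) are

$$
z+a=be^{-z+iq'},\qquad q'\in q+\tfrac{2\pi}{N}\mathbb Z .
$$

All roots have negative real part if $a>a_*$. Indeed, this is true for $a>b$, and as $a$ decreases a root can enter the right half-plane only through the imaginary axis. A root $i\omega'$ with $a>a_*$ would give $i\omega'+a=be^{i\delta'}$ with $|\delta'|<\delta$. Then $\delta'+b\sin\delta'$ would belong to $q+\frac{2\pi}N\mathbb Z$ and have modulus less than $q$, which is impossible.

At $a=a_*$ the root $z=i\omega$ crosses the axis with $dz/da=-\nu$. Its mode is $v_j=m_je^{i\omega t}$, where $m_j=(-1)^je^{-iqj}$. Hence the steady train loses stability at

$$
x_*=\frac{a_*}{2},\qquad c_*=x_*^2+bx_*,\qquad \mu_*=\mu_{SN}-\frac{\beta^2}{4g}(1+\cos\delta)^2 . \tag{5}
$$

We have $c_*-c=g\tau^2(\mu-\mu_*)$. For $N=1$, $\mu_*$ is the Hopf point $\mu_H$ of [4, 5], and our $\omega$ is their $\omega\tau$. For even $N$ it is their pitchfork point $\mu_{PF}$.

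#### 2.1.2 Collapse

On each time interval $[n,n+1]$, system (2) consists of scalar Riccati equations with known continuous forcing. A solution therefore either exists for all $t\ge0$, or has a component which tends to $-\infty$ at a finite time $t_c$. In the first case we say that it *survives* and set $t_c=\infty$. In the second case we say that it *collapses*. Collapse is how the normal form represents propagation failure.

Choose $R>\|x^0\|$ so large that $\lambda=\sqrt{|c|+bR}<R-1$. We claim that

$$
t_c>t+1\quad\Longrightarrow\quad |x_j(s)|<R\quad\text{for all } j \text{ and } -1\le s\le t. \tag{6}
$$

Suppose that $s\le t$ is the first time at which some $|x_j(s)|=R$. Then $\dot x_j\le\lambda^2-x_j^2$ on $[0,s+1]$, which rules out $x_j(s)=R$. If $x_j(s)=-R$, then $y=-x_j-\lambda$ satisfies $y(s)>1$ and $\dot y\ge y^2$ from time $s$ on. It blows up before time $s+1$, a contradiction.

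Surviving solutions are thus bounded, uniformly over bounded sets of histories. By continuous dependence, the surviving histories form a closed set.

#### 2.1.3 A weakly coupled single pulse

For $N=1$ and $b\le1$ there is no Hopf bifurcation. For $t>1$ the functional

$$
\mathcal V=\frac{x^3}{3}+\frac{bx^2}{2}-cx+\frac b2\int_0^1(1-r)\,\dot x(t-r)^2\,dr
$$

satisfies

$$
\dot{\mathcal V}=-(1-b)\dot x^2-\frac b2\int_{t-1}^t\big(\dot x(t)-\dot x(s)\big)^2ds\le0 .
$$

By the invariance principle, $\dot x$ is constant along solutions in the limit set of a surviving solution, and boundedness forces this constant to vanish. Every solution therefore collapses or converges to a steady state.

## 3 Global analysis of the instability

### 3.1 The linear problem

We use the critical modes and their adjoints, as in a center manifold reduction, but without assuming small amplitudes. Let $\alpha\in\mathbb R$ for even $N$ and $\alpha\in\mathbb C\cong\mathbb R^2$ for odd $N$, so that $\alpha\in\mathbb R^k$. Define

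$$
(E\alpha)_j(\theta)=k\operatorname{Re}\big(\alpha\,m_je^{i\omega\theta}\big),
$$

$$
\ell(\psi)=\frac{\nu}{N}\sum_j\bar m_j\Big[\psi_j(0)+b\int_0^1e^{i(\delta+\omega r)}\psi_j(-r)\,dr\Big]. \tag{7}
$$

The map $\ell$ also takes values in $\mathbb R^k$.

Let $v$ solve (3). We differentiate $\ell(v^t)$ and integrate by parts. The delayed terms cancel because $\bar m_{j+1}=-e^{iq}\bar m_j$ and $\delta+\omega=q$. Using $be^{i\delta}=a_*+i\omega$ we find

$$
\frac{d}{dt}\ell(v^t)=i\omega\,\ell(v^t)-\nu\big\langle\bar m\,(a-a_*)\,v(t)\big\rangle . \tag{8}
$$

Direct substitution gives $\ell(me^{i\omega\theta})=1$. For odd $N$, applying (8) to the solution $\bar me^{-i\omega t}$ at $a=a_*$ gives $\ell(\bar me^{-i\omega\theta})=0$. Thus $\ell(E\alpha)=\alpha$.

The central object is the real $k\times k$ determinant

$$
D_t(a)=\det\big(\ell\,U_a(t)\,E\big).
$$

By (8), $\ell\,U_{a_*}(t)E\alpha=e^{i\omega t}\alpha$, so $D_t(a_*)=1$. For $a=a_*+\varepsilon h$ and $v^0=E\alpha$, integrating (8) gives

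$$
e^{-i\omega t}\ell(v^t)=\alpha-\varepsilon\nu\alpha\int_0^t\langle h\rangle\,ds-\varepsilon A\bar\alpha+O(\varepsilon^2).
$$

Here $A$ is a complex number independent of $\alpha$, and this term is absent if $k=1$. The real-linear map $\alpha\mapsto A\bar\alpha$ of the plane has trace zero. Therefore

$$
D_t(a_*+\varepsilon h)=1-\varepsilon\,k\operatorname{Re}\nu\int_0^t\langle h\rangle\,ds+O(\varepsilon^2). \tag{9}
$$

### 3.2 Convexity of the determinant

We now show that $D_t\ge0$ and that

$$
D_t\big(\varepsilon a+(1-\varepsilon)a'\big)\le D_t(a)^{\varepsilon}\,D_t(a')^{1-\varepsilon},\qquad 0<\varepsilon<1 . \tag{10}
$$

Put $u_j=(-1)^jv_j$ for $j=0,\dots,N-1$. Then (3) becomes

$$
\dot u_j=-a_ju_j+b\,u_{j-1}(t-1),\qquad u_{-1}=(-1)^Nu_{N-1}.
$$

We approximate this by the Euler scheme

$$
u_j\big(s+\tfrac1n\big)=\exp\Big(-\int_s^{s+1/n}a_j\Big)\,u_j(s)+\frac bn\,u_{j-1}(s-1).
$$

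Its local error is uniformly $o(1/n)$, so by the discrete Gronwall inequality it converges uniformly on bounded time intervals.

The state of the scheme consists of the $P=N(n+1)$ numbers $u_j(s-r)$ with $r=0,\frac1n,\dots,1$. Order them lexicographically in $(j,r)$, and let $e_1,\dots,e_P$ be the corresponding basis. One time step is a matrix $M$ of the form

$$
Me_i=d_ie_i+f_ie_{i+1},\qquad e_{P+1}=(-1)^Ne_1 .
$$

Each $f_i$ equals $1$ or $b/n$. Each $d_i$ is either zero or one of the exponentials in the scheme.

Call a function of $a$ *admissible* if it is a finite sum, with nonnegative coefficients, of exponentials of linear functionals of $a$. Sums and products of admissible functions are admissible. By Hölder's inequality, admissible functions satisfy (10).

For even $N$ the entries of $M$ are admissible. In the variables $u$ the vector $E1$ and the weights of $\ell$ are positive. Replacing the integral in (7) by a Riemann sum, we see that the discrete approximation of $D_t$ is admissible.

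For odd $N$ we check the $2\times2$ minors of the three kinds of factors.

1. *The time step.* For $i<l$, expand $Me_i\wedge Me_l$ into four terms. Each wedge product that occurs is zero or equals some $e_{i'}\wedge e_{l'}$ with $i'<l'$. This includes $l=P$, because $e_i\wedge e_{P+1}=e_1\wedge e_i$. So all $2\times2$ minors of $M$ are admissible.

2. *The initial data.* The sampled matrix of $E$ has rows $2(\cos\vartheta,\sin\vartheta)$ with $\vartheta=qj+\omega r$. These angles increase in our ordering and lie in $[0,\pi)$. The minors $4\sin(\vartheta'-\vartheta)$ are therefore nonnegative.

3. *The projection.* The Riemann sum for $\ell/\nu$ has columns which are positive multiples of $(\cos\vartheta,\sin\vartheta)^T$. Here $\vartheta=qj$ for $r=0$, and $\vartheta=qj+\delta+\omega r$ for $r>0$. Since $\delta+\omega=q$, these angles are nondecreasing and lie in $[0,\pi]$. The minors are again nonnegative. Multiplication by $\nu$ contributes the determinant $|\nu|^2$.

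By the Cauchy–Binet formula the discrete approximation of $D_t$ is admissible. Letting $n\to\infty$ proves $D_t\ge0$ and (10) for every $N$.

Taking $a'=a_*$ in (10) gives $D_t(a)\ge D_t(a_*+\varepsilon(a-a_*))^{1/\varepsilon}$. We let $\varepsilon\to0$ and use (9). The first-order expansion thereby becomes a global bound.

**Lemma 1.** *The determinant $D_t$ satisfies (10), and for every continuous $a$*

$$
D_t(a)\ \ge\ \exp\Big(-k\operatorname{Re}\nu\int_0^t\langle a-a_*\rangle\,ds\Big)>0 . \tag{11}
$$

For the single pulse we need a variant. Let $N=1$, and let $\psi\not\equiv0$ change sign at most once on $[-1,0]$. There is a continuous $\chi$ such that

$$
W(r,r')=\psi(-r)\chi(-r')-\psi(-r')\chi(-r)\ge0\quad\text{for }0\le r<r'\le1,\qquad W\not\equiv0 .
$$

If $\psi$ does not change sign, take $\chi(-r)=r\psi(-r)$. Otherwise take $\chi=\pm|\psi|$ with the appropriate sign.

The argument above, with the columns $\psi,\chi$ in place of $E$, shows that

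$$
\tilde D_t(a)=\det\big(\ell U_a(t)\psi,\ \ell U_a(t)\chi\big)
$$

is nonnegative and satisfies (10). By (8) and (7),

$$
\tilde D_t(a_*)=\tilde D_0\ge|\nu|^2b^2\iint_{r<r'}\sin\big(\omega(r'-r)\big)\,W(r,r')\,dr\,dr'>0 .
$$

Since $\tilde D_t(a_*)^2\le\tilde D_t(a)\,\tilde D_t(2a_*-a)$, we have $\tilde D_t(a)>0$. This proves the following.

**Lemma 2.** *Let $N=1$, and let $\psi\not\equiv0$ change sign at most once. Then $\ell(U_a(t)\psi)\ne0$ for every continuous $a$ and every $t\ge0$.*

### 3.3 Nonlinear theory

To use (11) we need the time average of a solution $x$ of (2). It is controlled by a balance law. Put

$$
\zeta_j=x_j-x_*,\qquad \Delta=2x_*+b=b(1+\cos\delta)>0,\qquad K(t)=\Big\langle x(t)-b\int_{t-1}^tx\,ds\Big\rangle .
$$

The delayed terms cancel on averaging over the ring, and

$$
\dot K=\langle c-x^2-bx\rangle=c-c_*-\Delta\langle\zeta\rangle-\langle\zeta^2\rangle . \tag{12}
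$$

We solve (12) for $\langle\zeta\rangle$ and insert the result into (11) with $a=2x$. This gives

$$
D_t(2x)\ \ge\ e^{\kappa(K(t)-K(0))}\,G_t,\qquad
G_t=\exp\Big(\kappa(c_*-c)t+\kappa\int_0^t\langle\zeta^2\rangle\,ds\Big), \tag{13}
$$

where

$$
\kappa=\frac{2k\operatorname{Re}\nu}{\Delta}=\frac{2k\,(1+b\cos\delta)}{b(1+\cos\delta)(1+2b\cos\delta+b^2)}>0 . \tag{14}
$$

The quadratic term of the normal form enters (13) with a favourable sign: any departure from $x_*$ increases the lower bound on the expansion.

Fix an arbitrary history $\phi$ and a bounded open set $B\subset\mathbb R^k$. Let $x(t;\alpha)$ be the solution with history $\phi+E\alpha$. On the open set $S_t=\{\alpha\in B:t_c>t+1\}$ consider the map

$$
F_t(\alpha)=\ell\big(x^t(\,\cdot\,;\alpha)-x_*\big)\in\mathbb R^k .
$$

It is $C^1$, with Jacobian $D_t(2x)$. It is also injective. Indeed, for two solutions $x,x'$ belonging to $\alpha,\alpha'$,

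$$
F_t(\alpha)-F_t(\alpha')=\ell\,U_{x+x'}(t)E\,(\alpha-\alpha'),
$$

and this matrix is invertible by Lemma 1.

By (6), $\|x^t\|$ and $K$ are bounded on $S_t$, uniformly in $t$. For every measurable $S\subset S_t$, the change of variables formula and (13) now give

$$
\int_SG_t\,d\alpha\ \le\ C_1\int_SD_t(2x)\,d\alpha\ =\ C_1|F_t(S)|\ \le\ C_2\sup_{\alpha\in S}\|x^t-x_*\|^k\ \le\ C_3 . \tag{15}
$$

Here $|\cdot|$ is Lebesgue measure, and the constants do not depend on $t$ or $S$. Inequality (15) holds for every $c$.

For $c<c_*$, taking $S=S_t$ gives $|S_t|\le C_3e^{-\kappa(c_*-c)t}$. The set $S_\infty$ of survivors in $B$ therefore has measure zero.

For $c=c_*$, monotone convergence in (15) shows that $\int_0^\infty\langle\zeta^2\rangle\,ds<\infty$ for almost every $\alpha\in S_\infty$. Since $\dot x$ is bounded, these solutions converge to $x_*$. If $|S_\infty|>0$, Egorov's theorem provides a subset $S$ of positive measure on which $\|x^n-x_*\|\to0$ uniformly as the integer $n\to\infty$. But $G_n\ge1$, so (15) gives $|S|\le C_2\sup_S\|x^n-x_*\|^k\to0$. Hence $|S_\infty|=0$ in this case too.

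In both cases there are arbitrarily small $\alpha$ for which $\phi+E\alpha$ collapses. The collapsing histories are therefore dense, and they form an open set by Section 2.1.2.

Finally, let $p$ be a solution of period $T$, with monodromy operator $\mathcal M=U_{2p}(T)$. Then $D_{nT}(2p)\le C\|\mathcal M^n\|^k$, and $K$ is periodic. A power of $\mathcal M$ is compact. So by (13) and the spectral radius formula, for any $c$ there is a Floquet multiplier $\Lambda$ with

$$
\log|\Lambda|\ \ge\ \frac{\kappa}{k}\Big[(c_*-c)T+\int_0^T\langle(p-x_*)^2\rangle\,dt\Big]. \tag{16}
$$

We have proved our main result.

**Theorem 1.** *Let $N\ge1$, with $\beta\tau>1$ if $N=1$, and let $\mu\ge\mu_*$.*

*(a) For every history $\phi$, the solution starting from $\phi+E\alpha$ collapses for almost every $\alpha\in\mathbb R^k$. The collapsing histories form an open and dense set.*

*(b) For every $\phi$ and every bounded open $B\subset\mathbb R^k$ there is a constant $C$ such that*

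$$
\big|\{\alpha\in B:\ t_c>t\}\big|\le Ce^{-\kappa(c_*-c)t}\qquad\text{for all }t\ge0 .
$$

*(c) Every nonconstant periodic solution has a Floquet multiplier outside the unit circle, which satisfies (16).*

Part (a) excludes attractors of every kind and size, whether periodic or not. It shows that collapse is prevalent in the sense of [16].

### 3.4 The Hopf branch of a single pulse

Let $N=1$. By (12), a nonconstant periodic solution $p$ can exist only if $c>-b^2/4$, so that $x_+$ is defined. We call $p$ *slowly oscillating* if $w=p-x_+$ has zeros and any two of them are more than one delay apart. These zeros are simple, because $\dot w=-bw(t-1)\ne0$ at each of them. The small cycles born at the Hopf point are of this type, since $\pi/\omega>1$.

We first show that such a cycle traps solutions, by a planar argument in the spirit of Kaplan and Yorke [17]. Let $\Gamma$ be the closed curve $s\mapsto\ell(w^s)$. By Lemma 2 it avoids the origin. Put $Z(s)=\ell(w^s)/\nu$. Since $\delta=\pi-\omega$, equations (7) and (8) give

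$$
\operatorname{Im}Z=b\int_0^1\sin\big(\omega(1-r)\big)\,w(s-r)\,dr,\qquad
\dot Z=i\omega Z-(p+x_+-a_*)\,w .
$$

The kernel in the integral is positive, and $w$ takes each sign on an interval longer than one. Hence $\operatorname{Im}Z$ takes both signs. Whenever $Z$ is real, $\frac{d}{ds}\arg Z=\omega>0$. So $\Gamma$ has positive winding number about the origin, and the origin lies in a bounded component $\Omega$ of $\mathbb C\setminus\Gamma$.

Now let $x$ start from $x_++E\alpha$. The zeros of $w$ are simple and more than one apart, and $E\alpha$ is small in $C^1$ when $\alpha$ is small. For all sufficiently small $\alpha$, and for every $s$, the history $w^s-E\alpha$ is therefore nonzero and changes sign at most once. Lemma 2, applied to the difference $p(s+t)-x(t)$, gives

$$
\ell(x^t-x_+)\ne\ell(w^{s+t})\qquad\text{for all } s \text{ and all } 0\le t<t_c .
$$

Thus $\ell(x^t-x_+)$ starts at $\alpha\in\Omega$ and never meets $\Gamma$, so it remains bounded. By (7),

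$$
|x(t)-x_+|\le C+b\int_{t-1}^t|x-x_+|\,ds ,
$$

and Gronwall's inequality excludes collapse. A whole disc of values $\alpha$ survives. By Theorem 1(a) this is possible only if $\mu<\mu_*$.

It remains to check that slow oscillation persists along the branch. Consider the set of triples $(c,T,p)$, where $p$ is a nonconstant solution of period $T$. Give it the topology of convergence of $c$ and $T$ and locally uniform convergence of $p$. By (2) this implies local $C^1$ convergence. Slow oscillation is an open condition, because the zeros are simple.

It is also a closed condition. A limit $w$ of slowly oscillating solutions has a zero $t_0$ with $w\le0$ on $[t_0-1,t_0]$. It does not vanish identically on this interval, since otherwise $p$ would be constant. The function $y=w\exp\int(p+x_+)$ has a derivative with the sign of $-w(t-1)$. So $y$ is nondecreasing on $[t_0,t_0+1]$, and $y(t_0+1)>0$.

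Let $t_1$ be the last zero in $[t_0,t_0+1]$. Then $w\le0$ on $[t_1-1,t_1]$, and hence $w>0$ on $(t_1,t_1+1]$. The next zero $t_2$ therefore has $w\ne0$ on $[t_2-1,t_2)$. It follows that $y$ is strictly monotone on $[t_2,t_2+1]$, so the following zero lies beyond $t_2+1$ and has the same property as $t_2$. Induction and periodicity show that all zeros are more than one apart.

**Theorem 2.** *Let $N=1$ and $\beta\tau>1$. There is no slowly oscillating periodic solution, stable or unstable, for $\mu\ge\mu_H$. The whole connected branch of nonconstant periodic solutions issuing from the Hopf point lies in $\mu<\mu_H$.*

In particular, we recover the direction of bifurcation found in [5] without computing the cubic coefficient.

## 4 The dynamics before onset and wave trains

Now let $c>c_*$, so that the steady train is stable. By (15), the series $\sum_nn^{-2}G_n$ is integrable over $S_\infty$. For almost every survivor we thus have $G_n\le C(\alpha)n^2$. Taking logarithms gives

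$$
\limsup_{t\to\infty}\frac1t\int_0^t\langle(x-x_*)^2\rangle\,ds\ \le\ c-c_* . \tag{17}
$$

By (16), every periodic solution which violates (17) is unstable.

For even $N$ we can say much more. Equation (3) then preserves nonnegativity of $u_j=(-1)^jv_j$, so (2) is a monotone system. Such systems are known to have no attracting cycles [18]. The convexity (10) identifies the generic limit as well.

Let $x$ be a surviving solution and put $w=x-x_+$. Then $w$ solves (3) with $a=x+x_+$. Compare $w$ with the solutions starting from $\pm\|w^0\|E1$. Since $\ell$ has positive weights in the variables $u$,

$$
|w_j(t)|\le\frac N\nu\,\|w^0\|\,D_t(x+x_+).
$$

By (10), $D_t(x+x_+)^2\le D_t(2x)\,D_t(2x_+)$. Linear stability of $x_+$ gives $D_t(2x_+)\le Ce^{-\eta t}$ for some $\eta>0$. Therefore

$$
w_j(t)^2\le C\,\|w^0\|^2\,e^{-\eta t}\,D_t(2x). \tag{18}
$$

If $x$ is periodic and nonconstant, the left side does not tend to zero. Then (18) forces a Floquet multiplier outside the unit circle.

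Next integrate (18) over $S_\infty$ and use (15). This gives $\int_{S_\infty}w_j(t)^2\,d\alpha\le Ce^{-\eta t}$. Hence $w$ is square integrable in time for almost every survivor. Its derivative is bounded, so $w(t)\to0$.

Finally, for any $c$ the quantity $(-1)^jx_j(t;\alpha)$ is nondecreasing in $\alpha$, because differences of solutions solve (3). A solution lying between two survivors therefore survives. If both of them converge to $x_+$, so does the solution between them. Combining this with Theorem 1(a) we obtain the following.

**Theorem 3.** *(a) Let $N\ge1$, with $\beta\tau>1$ if $N=1$, and let $\mu<\mu_*$. For every $\phi$ and almost every $\alpha$, the solution starting from $\phi+E\alpha$ either collapses or satisfies (17).*

*(b) Let $N$ be even. For every $\mu$, each nonconstant periodic solution has a Floquet multiplier outside the unit circle. For every $\phi$, the surviving values of $\alpha$ form an interval, possibly empty. If $\mu\ge\mu_{PF}$, this interval contains at most one point. If $\mu<\mu_{PF}$, every interior point gives a solution converging to the steady train.*

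For even $N$, at most two histories on each line $\phi+E\alpha$ do anything other than collapse or relax to the steady train. This covers the wave train of [5] for all parameter values, including the large delay regime treated there by a Ginzburg–Landau expansion.

## 5 Summary and Discussion

In the normal form (1), loss of stability of steady propagation leads to propagation failure for almost all initial states. Neither a folded Hopf branch nor a distant attractor can provide stable alternans in this regime.

### 5.1 Limitations and range of validity

One case remains open. For odd $N$, including the single pulse, and $\mu<\mu_*$, we have not excluded a stable cycle coexisting with the stable steady state. The Hopf branch might have folds which lie entirely on that side. By (16), such a cycle would have to satisfy, in the original variables,

$$
\frac1T\int_0^T\big\langle(X-X_*)^2\big\rangle\,dt\le\frac{\mu_*-\mu}{g},\qquad X_*=\frac{\beta}{2g}(\cos\delta-\gamma_1).
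$$

Its mean square amplitude would thus tend to zero at onset.

Our theorems concern the normal form, whose derivation from excitable media is phenomenological [4]. They do not contradict the stable oscillations reported in [5] for a model outside its range of validity.

The mechanism does not require an exactly quadratic nonlinearity. Replace $c-x^2$ by

$$
f(x)=c-x^2+\varepsilon\zeta^3,\qquad \zeta=x-x_* .
$$

Differences of solutions still solve an equation of the form (3), and now $\dot K=\langle f(x)-bx\rangle$. The role of (12) is taken by the identity

$$
f'(x)+a_*=\frac2\Delta\Big[f(x)-bx+c_*-c+\zeta^2\Big(1+\tfrac32\varepsilon\Delta-\varepsilon\zeta\Big)\Big].
$$

Let $I$ be a compact interval on which $1+\frac32\varepsilon\Delta-\varepsilon\zeta\ge0$, and let $c<c_*$. The derivation of (15) then applies to solutions whose components stay in $I$ up to time $t$. The corresponding set of $\alpha\in B$ has measure at most $Ce^{-\kappa(c_*-c)t}$. Hence almost every solution leaves $I$.

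### 5.2 Relation to long transients

The simulations in [4, 5] show hundreds of oscillations before a pulse dies. Theorem 1(b) quantifies such transients within the normal form. In the original time variable, the surviving fraction decays at least at the rate $\kappa g\tau(\mu-\mu_*)$.

The constant $\kappa$ cannot be increased. Just beyond onset, let $\sigma>0$ be the real part of the rightmost characteristic root at $x_+$. From $dz/da=-\nu$ and $dx_+/dc=1/\Delta$ at onset we obtain

$$
k\sigma=\kappa(c_*-c)+O\big((c_*-c)^2\big).
$$

Fix $\eta>0$. By variation of constants, the solution starting from $x_++E\alpha$ stays near $x_+$ up to time $t$ whenever $|\alpha|$ is less than a small multiple of $e^{-(\sigma+\eta)t}$. These $\alpha$ fill a set of measure proportional to $e^{-k(\sigma+\eta)t}$, which matches Theorem 1(b) to leading order in $c_*-c$. Near onset, then, no part of phase space releases solutions at an exponential rate slower, to leading order, than the neighbourhood of the steady train itself.
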